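# Deterministic Net-Trees with an Optimal Leading Term and Polylogarithmic Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahanseir and Sheehy construct a net-tree on $n$ points with doubling constant $\rho$ in $\rho^{O(1)}n\log n$ expected time. We construct the same structure deterministically in time
$$O\!\left(\frac{\rho^2}{\log\rho}\,n\log n+\rho^{O(1)}n\right).$$
For subsets of spaces with doubling constant $\rho$, the coefficient $\rho^2/\log\rho$ is optimal up to a constant factor, even for randomized algorithms. If the tree's covering parameter exceeds its packing parameter, the same work bound holds with parallel depth $(\rho\log n)^{O(1)}$, for arbitrary spread. This also gives a work-efficient parallel construction of linear-size well-separated pair decompositions in doubling metrics.

## 1. Introduction

### The problem

The input is a metric space $(P,d)$ with $n\ge2$ points, accessed by distance queries. Write $B(x,r)=\{y\in P:d(x,y)\le r\}$. A set is *$r$-separated* if its pairwise distances exceed $r$. The *spread* is the ratio of the largest to the smallest nonzero distance. As in [HM], distance queries, arithmetic, floors, logarithms and exponentials take unit time.

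Fix constants $\tau>1$, $0<c_p\le c_c$ and $c_r>0$. Hidden constants depend only on these. A *local net-tree* [JS] is given by sets $N_\ell\supseteq N_{\ell+1}$ for $\ell\in\mathbb Z$, equal to $P$ for small $\ell$, such that:

- $N_\ell$ is $c_p\tau^\ell$-separated;
- every point of $N_{\ell-1}$ is within $c_c\tau^\ell$ of $N_\ell$.

There is a node $p^\ell$ for each $p\in N_\ell$. Its parent is $q^{\ell+1}$, where $q$ is a nearest point to $p$ in $N_{\ell+1}$. Nodes $p^\ell,q^\ell$ are *relatives* if $d(p,q)\le c_r\tau^\ell$.

The required output is the *semi-compressed* tree, together with all lists of relatives. This tree suppresses each node that has no sibling, only one child, and no relative but itself. From now on, "net-tree" means this output.

Put $c_*=c_c\tau/(\tau-1)$. The descendants of $p^\ell$ lie within $c_*\tau^\ell$ of $p$. Suppose $x$ is not a descendant of $p^\ell$. By separation and the nearest-parent rule, its level-$(\ell-1)$ ancestor is farther than $c_p\tau^\ell/2$ from $p$. Hence
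$$d(p,x)>\Big(\frac{c_p}{2}-\frac{c_c}{\tau-1}\Big)\tau^\ell .$$
These are exactly the covering and packing guarantees in the main theorem of [JS]. The choice $\tau=11$, $c_p=1$, $c_c=2$ gives those of [HM].

### Previous results

**Sequential algorithms.** Har-Peled and Mendel [HM] obtained $\rho^{O(1)}n\log n$ expected time. Their bound for the first step alone is $O(\rho^6n\log n)$. Jahanseir and Sheehy [JS] gave a simpler randomized algorithm with a bound of the same form. Deterministic $\rho^{O(1)}n\log n$ bounds for closely related hierarchies are due to Cole and Gottlieb [CG], Gottlieb and Roditty [GR], and Chubet, Sheehy and Sheth [CSS]. Recent work still uses this bound [AMVX].

**Parallel algorithms.** The algorithm of [CSS] has depth $\rho^{O(1)}n$. Gu, Napier, Sun and Wang [GNSW] build cover trees with $O(n\log n)$ expected work and polylogarithmic depth, but assume constant expansion rate and bounded spread.

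In the massively parallel model, Andoni et al. [ANOY] build net hierarchies for bounded spread. Oh and Shin [OS] handle arbitrary spread using a randomized tree that lacks the packing property. They obtain a well-separated pair decomposition (WSPD) of size $O(n\log^2n)$. They note that no efficient PRAM algorithm is known for a linear-size WSPD in doubling metrics.

**Lower bounds.** Bastide and Groenland [BG] proved that reconstructing trees of degree $k$ takes $\Theta(kn\log_kn)$ distance queries, even with randomization.

### New results

Let $\kappa\ge2$ be the largest size of an $(r/2)$-separated subset of a ball $B(x,r)$, over all $x\in P$ and $r>0$. Passing to a subset of $P$ does not increase $\kappa$.

Let $\rho$ be the doubling constant of $P$, or of any metric space containing $P$. That is, every ball of that space is covered by $\rho$ of its balls of half the radius. Covering by balls of radius $r/4$ shows that $\kappa\le\rho^2$. Put
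$$W(n,\kappa)=\frac{\kappa}{\log\kappa}\,n\log n+\kappa^{O(1)}n .$$

**Theorem 1.** A deterministic algorithm, given neither $\kappa$ nor $\rho$, constructs a net-tree in time $O(W(n,\kappa))$. This is $O\big(\frac{\rho^2}{\log\rho}n\log n+\rho^{O(1)}n\big)$.

**Theorem 2.** If $c_p<c_c$, a deterministic CRCW PRAM algorithm constructs a net-tree with work $O(W(n,\kappa))$ and depth $(\kappa\log n)^{O(1)}$.

**Theorem 3.** Let $k\ge2$ and $n\ge k^{24}$ be integers. There is a family of $n$-point metrics with $\kappa\le k$ that has the following property. Any algorithm that builds a net-tree with probability at least $2/3$ on each member makes at least $\frac1{130}kn\log_kn$ queries in expectation on some member. If $k=(\rho-1)^2$ for an integer $\rho\ge3$, all members are subsets of one space with doubling constant at most $\rho$.

**Corollary 4.** For fixed $\varepsilon>0$, a $(1/\varepsilon)$-WSPD of size $\kappa^{O(1)}n$ can be constructed within the bounds of Theorem 2.

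So the worst-case coefficient of $n\log n$ is $\Theta(\kappa/\log\kappa)$. For subsets of $\rho$-doubling spaces it is $\Theta(\rho^2/\log\rho)$. To our knowledge, Theorem 2 and Corollary 4 are new even for constant $\rho$.

The optimality claim has two limits.

- The exponent in the additive term is large and not optimized. The bounds match once $\log n\ge\kappa^{O(1)}$.
- If $\rho$ must be the doubling constant of $P$ itself, with covering centers in $P$, we only place the coefficient between $\Omega(\rho/\log\rho)$ and $O(\rho^2/\log\rho)$.

### Method and credit

Section 3 partitions $P$ by a binary tree of ball cuts of height $O(\kappa(1+\log_\kappa n))$. Section 4 shows that this tree predicts each point's level in a net hierarchy to within $O(\log\kappa+\log\log n)$ levels on average. The expensive neighborhood searches are needed only on those levels. Section 5 makes blocks of levels independent of each other. Section 6 proves the lower bound.

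We use several known ideas:

- ball partitions [Yi];
- cuts through sparse annuli, and lazy revealing of points [HM];
- density nets [CDG];
- deterministic halving in small groups [Ma];
- the standard reduction of spread by contracting short edges.

The hard instance in Theorem 3 is a variant of the one in [BG]. We give a short separate proof and add the ambient space that yields the exponent 2.

## 2. Preliminaries

A maximal $(r/2)$-separated subset of $B(x,r)$ covers it with at most $\kappa$ balls of radius $r/2$. Iterating gives the *packing bound*: an $r$-separated set in a ball of radius $O(r)$ has $\kappa^{O(1)}$ points.

**Lemma 5.** Let $N_\ell\supseteq N_{\ell+1}$ be subsets of $P$, with $N_\ell$ being $\tau^\ell$-separated. Let $\gamma\ge1$ be constant. There are $O(n)$ pairs $(p,\ell)$ such that $p\in N_\ell$ is within $\gamma\tau^\ell$ of another point of $N_\ell$.

*Proof.* Let $A_\ell$ be the set of such points at level $\ell$, and fix $j$ with $\tau^j\ge2\gamma$. Each point of $A_\ell\cap N_{\ell+j}$ has a partner in $N_\ell$ within $\gamma\tau^\ell$. Since $N_{\ell+j}$ is $2\gamma\tau^\ell$-separated, these partners are distinct and lie outside $N_{\ell+j}$. Hence $|A_\ell|\le2|N_\ell\setminus N_{\ell+j}|$. Summing over $\ell$ gives at most $2jn$. ∎

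For the upper bounds, rescale so that $c_p=1$, and put $\gamma=\max\{c_r,c_c\tau\}$. A *link* at level $\ell$ is a pair of distinct points of $N_\ell$ at distance at most $\gamma\tau^\ell$.

It suffices to compute the top level of every point and the adjacency lists of the links. Indeed, the parent of a point of $N_\ell\setminus N_{\ell+1}$ is found among its links, and so are all relatives. Apart from the root and leaves, every retained node has a link or is the parent of a node with a link. By Lemma 5 there are $O(n)$ such nodes, independently of $\kappa$. Sorting them by point and level assembles the tree with $O(n\log n)+\kappa^{O(1)}n$ work and $(\kappa\log n)^{O(1)}$ depth.

We bound work and depth together. We use the following deterministic primitives on $m\le n$ items.

- Prefix sums and selection take $O(m)$ work, and sorting takes $O(m\log m)$ work. All have polylogarithmic depth [Co].
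- A maximal independent set in a graph of maximum degree at most $\Delta$, where $\Delta\ge2$, takes $\Delta^{O(1)}m\log^*n$ work and $\Delta^{O(1)}\log^*n$ depth [GPS].
- The *dendrogram* of an edge-weighted tree records how components merge as edges are added in order of weight. It can be built with $O(m\log m)$ work and polylogarithmic depth [DDGG]. Only Section 5 needs this.

Concurrent writes select one item per key in one step. Repeating this builds lists that have $\kappa^{O(1)}$ items per key.

## 3. A shallow tree of ball cuts

### 3.1 Cuts

**Lemma 6.** Given a nonempty $S\subseteq P$, a point $p$ and $a>0$, one can find $b\in(a,3a/2)$ such that no $x\in S$ has $d(p,x)=b$, and the numbers
$$e(x)=\frac{d(p,x)}{|d(p,x)-b|}$$
satisfy $\sum_{x\in S}e(x)^{1/3}=O(|S|)$. This takes $O(|S|)$ work and polylogarithmic depth.

*Proof.* Start with $I_0=[a,3a/2]$. While $I_j$ contains a value $d(p,x)$, let $I_{j+1}$ be the second or fourth closed fifth of $I_j$, whichever contains fewer values. Then $I_j$ contains at most $|S|/2^j$ values, counted with multiplicity, so the work is linear. Let $b$ be the midpoint of the last interval.

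The distance from $b$ to the complement of $I_j$ is at least $|I_j|/5=a/(10\cdot5^j)$. So if $j$ is the first index with $d(p,x)\notin I_j$, then $e(x)\le1+15\cdot5^j$. At most $2|S|/2^j$ points have this index. The claim follows because $5^{1/3}<2$. ∎

To *cut $S$ with $(p,a)$* is to divide it into an *inner part*, where $d(p,x)<b$, and an *outer part*. We call $p$ the *pivot*. Inner points are closer than $3a/2$ to $p$, and outer points are farther than $a$.

A *pivot tree* is obtained from $P$ by repeated cuts, omitting empty parts, until all parts are singletons. Nodes with one child are allowed. The pivot of a leaf $\{x\}$ is $x$. We require:

> (∗) The pivot of each node belongs to that node's set or is the pivot of a proper ancestor.

**Proposition 7.** A pivot tree of height $D=O(\kappa(1+\log_\kappa n))$ can be built with work $O(W(n,\kappa))$ and depth $(\kappa\log n)^{O(1)}$.

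The construction uses a guess $k\in\{16,64,256,\dots\}$ for $\kappa$. The procedures below may abort, but only if $k<\kappa$. Their cost bounds hold whether or not they abort.

### 3.2 Guides and splitting

For a nonempty multiset $C$ of points and $0<\varphi\le1$, let $r_{C,\varphi}(x)$ be the least $r$ such that $B(x,r)$ contains at least $\varphi|C|$ elements of $C$. This function is 1-Lipschitz. An *$A$-guide* for $(C,\varphi)$ is a set $Z\subseteq C$ with $|Z|\le1/\varphi$ and
$$d(x,Z)\le A\,r_{C,\varphi}(x)\qquad\text{for all }x\in P .$$

**Lemma 8.** If $C$ is given as $u$ points with multiplicities, a 5-guide can be found in $u^{O(1)}$ time.

*Proof.* Write $r=r_{C,\varphi}$. Scan the distinct points $z$ of $C$ by increasing $r(z)$. Keep $z$ if $B(z,r(z))\cap C$ is disjoint from the balls already kept. At most $1/\varphi$ points are kept.

Given $x$, take $y\in C\cap B(x,r(x))$, so that $r(y)\le2r(x)$. Some kept $z$ has $d(y,z)\le2r(y)$. Thus $d(x,z)\le5r(x)$. ∎

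**Lemma 9.** Let $C\subseteq P$ with $|C|>k$, let $\varphi\ge1/\sqrt k$, and let $Z$ be a 75-guide for $(C,\varphi)$. With $O(k|C|)$ work and $(k\log n)^{O(1)}$ depth, one can compute:

1. a tree of cuts on $C$, of height $O(k)$ and satisfying (∗), whose final parts each have fewer than $\varphi|C|$ points;
2. a map $\pi:C\to C$ with $k^{O(1)}$ distinct values and $d(x,\pi(x))\le2r_{C,\varphi}(x)$, together with the multiplicities of its values.

*Proof.* Put $r=r_{C,\varphi}$, $f(x)=d(x,Z)$, $t=\lceil\varphi|C|\rceil$ and $J=\lfloor|C|/t\rfloor\le\sqrt k$. For $1\le j\le J$, let $u_j$ be the $(jt)$-th smallest value of $f$ on $C$. These values are positive because $t>\sqrt k\ge|Z|$. Set $u_0=-\infty$ and $u_{J+1}=\infty$. For each $j$, fewer than $t$ points of $C$ have $f$-value in $(u_{j-1},u_j)$.

First cut $C$ once with each $z\in Z$, taking $a$ so large that the outer part is empty. This ensures (∗) for later uses of $Z$. Now maintain a remainder, initially $C$, which is replaced by its outer part after each cut. For $j=1,\dots,J$:

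- Cut the remainder with $(z,u_j/3)$ for each $z\in Z$ in turn. Call the inner parts *light*.
- Then cut it with $(z,2u_j)$ for each $z\in Z$ in turn. Call the inner parts *heavy*.

The last remainder is a light part with index $J+1$.

*Light parts.* A point $x$ in a light part of index $j$ satisfies $2u_{j-1}<f(x)<u_j/2$. So the part has fewer than $t$ points. Since $f$ is 1-Lipschitz, all of $B(x,f(x)/2)$ has $f$-values in $(u_{j-1},u_j)$. Therefore $r(x)>f(x)/2$. Let $\pi(x)$ be a nearest point of $Z$.

*Heavy parts.* A heavy part of index $j$ lies in a ball of radius $3u_j$. Its points have $f(x)>u_j/3$, so $r(x)>u_j/225$.

A set in a ball of radius $R$ can be *shrunk* as follows. Repeatedly choose a remaining point $p$, cut with $(p,R/2)$, and set the inner part aside. Each resulting part lies within $3R/4$ of its pivot. The pivots are $(R/2)$-separated, so there are at most $\kappa$ of them. We abort if more than $k$ are needed.

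Apply 26 rounds of shrinking to each heavy part. Each final part lies within $3u_j(3/4)^{26}<u_j/450$ of its last pivot, which we take as $\pi(x)$. The diameter of the part is less than $r(x)$ for each of its points $x$. Hence it has fewer than $t$ points.

The height is at most $|Z|+2J|Z|+26k=O(k)$. Sets at equal depth are disjoint, which gives the work bound. The map $\pi$ has at most $|Z|+k^{27}$ values. ∎

### 3.3 Computing a guide deterministically

**Lemma 10.** Let $|C|=m\ge2g$, where $g$ is a positive integer. With $O(g^2m)$ work and $(g\log n)^{O(1)}$ depth, one can find $C'\subseteq C$ of size $\lfloor m/2\rfloor$ such that
$$r_{C',\varphi-1/g}\le3\,r_{C,\varphi}\qquad\text{whenever }1/g<\varphi\le1 .$$

*Proof.* Divide $C$ into groups of size $2g$, the last possibly smaller. There are at most $m/g$ groups. In each group, repeatedly remove a closest remaining pair and put one of its two points in $C'$.

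Consider a ball $B(x,r)$ containing at least $\varphi m$ points of $C$. While two of these points remain in a group, the pair removed from that group has length at most $2r$. So, with at most one exception per group, each point of $C$ in the ball belongs to a pair whose kept point lies in $B(x,3r)$. That ball therefore contains at least $(\varphi-1/g)m/2$ points of $C'$. ∎

Each halving loses a factor of 3. The map $\pi$ lets us undo that loss before it accumulates.

**Lemma 11.** For $C\subseteq P$ with $|C|=m$, a 25-guide for $(C,2/\sqrt k)$ can be computed with work $O(km)+k^{O(1)}$ and depth $(k\log n)^{O(1)}$.

*Proof.* Set
$$g_i=2\sqrt k\,(i+1)^2,\qquad \varphi_0=2/\sqrt k,\qquad \varphi_{i+1}=\varphi_i-1/g_i .$$
Every $\varphi_i$ exceeds $1/\sqrt k$. Start with $C_0=C$. While $|C_i|>\max\{k,2g_i\}$, obtain $C_{i+1}$ from Lemma 10 with $g=g_i$. This costs $\sum_iO(g_i^2m/2^i)=O(km)$. The last set has size $(k\log 2m)^{O(1)}$, and Lemma 8 gives a guide for it.

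Now work backwards. A 25-guide for $(C_{i+1},\varphi_{i+1})$ is a 75-guide for the smaller fraction's size bound only, so we check the size separately: it has at most $1/\varphi_{i+1}<\sqrt k$ points, and by Lemma 10 it satisfies $d(x,Z)\le75\,r_{C_i,\varphi_i}(x)$. These two facts are all that the proof of Lemma 9 uses about $Z$. Apply that lemma to $(C_i,\varphi_i)$, keep only $\pi$, and form the multiset $\widetilde C=\pi(C_i)$.

Write $r=r_{C_i,\varphi_i}$. A point $y\in C_i\cap B(x,r(x))$ moves by at most $2r(y)\le4r(x)$. Hence $r_{\widetilde C,\varphi_i}\le5r$. Applying Lemma 8 to $\widetilde C$ therefore gives a 25-guide for $(C_i,\varphi_i)$ in $k^{O(1)}$ time.

The total work is $O(km)+(k\log 2m)^{O(1)}$. For constant $c$,
$$(k\log 2m)^c\le k^{2c}+(\log 2m)^{2c}=k^{2c}+O(m).$$
There are $O(\log 2m)$ stages, each of depth $(k\log n)^{O(1)}$. ∎

*Proof of Proposition 7.* If a current part $C$ has more than $k$ points, apply Lemmas 11 and 9 with $\varphi=2/\sqrt k\le k^{-1/4}$. Then recurse on the resulting parts in parallel. If $|C|\le k$, cut off one point $p$ at a time, taking $a$ to be half the distance from $p$ to the nearest other remaining point.

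There are $O(1+\log_kn)$ rounds of recursion, and each adds height $O(k)$. Lemma 11 is called fewer than $n$ times. The work is thus $O(kn\log_kn)+k^{O(1)}n$.

After an abort, restart with $4k$. The last guess is at most $\max\{16,4\kappa\}$, and the cost bounds grow geometrically. ∎

### 3.4 Hints

Fix this tree. Let $s(x)$ be the maximum of 1 and the values $e(x)$ at all cuts whose set contains $x$. Lemma 6 and Jensen's inequality give
$$\max_xs(x)=O(n^3),\qquad \sum_x\log s(x)\le3n\log\Big(\frac1n\sum_xs(x)^{1/3}\Big)=O(n\log2D).\tag{1}$$

The *home* of $x$ is the highest node that contains $x$ and has pivot $x$. Let $x_0$ be the root pivot. For $x\ne x_0$, the *hint* of $x$ is a nearest point among the pivots of the proper ancestors of its home. Let $w(x)>0$ be the distance from $x$ to its hint, and put $w(x_0)=\infty$. All hints are found with $O(nD)$ work.

**Lemma 12.** Following hints from any point reaches $x_0$ in at most $D$ steps. Moreover, for every $r>0$, the set $\{x:w(x)>r\,s(x)\}$ is $r$-separated.

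*Proof.* By (∗), the highest occurrence of a pivot $p$ on any path from the root is at a node containing $p$. That node is the home of $p$. Thus following a hint moves to a strictly higher home.

Let $x\ne y$. If the home of $y$ is an ancestor of the home of $x$, then $w(x)\le d(x,y)$. The reverse case is symmetric. Otherwise the lowest common ancestor of the two homes is a cut that separates $x$ from $y$. If its pivot is $p$ and its threshold is $b$, then
$$w(x)\le d(p,x)\le s(x)\,|d(p,x)-b|\le s(x)\,d(x,y).$$
In every case $d(x,y)\ge\min\{w(x)/s(x),\,w(y)/s(y)\}$. ∎

## 4. From hints to nets

The next proposition, with $F=\emptyset$, proves Theorem 1. The set $F$ is needed in Section 5.

**Proposition 13.** Let $P$ have spread $\Phi$, and let $F\subseteq P$ be $\tau^{\ell_0}$-separated. One can compute nets $N_\ell$ and their links such that:

- $N_\ell=P$ for small $\ell$;
- $N_\ell$ is a maximal $\tau^\ell$-separated subset of $N_{\ell-1}$;
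- $F\subseteq N_{\ell_0}$.

The work is $O(W(n,\kappa))$, and the depth is $(\kappa\log n)^{O(1)}\log2\Phi$.

*Proof.* A downward pass builds an auxiliary hierarchy. An upward pass then uses it to find the links.

**The auxiliary hierarchy.** For $i\in\mathbb Z$, let
$$X_i=\{x:D\,w(x)>2^i\}.$$
Following hints from any point until it first reaches $X_i$ takes at most $D$ steps, each of length at most $2^i/D$. The point reached is therefore within $2^i$.

We construct $M_i$, a maximal $2^i$-separated subset of $X_i$ containing $M_{i+1}$. For large $i$, $M_i=X_i=\{x_0\}$. Each point of $X_i$ records a *center* in $M_i$ within distance $2^i$. Members of $M_i$ are their own centers. Thus every point of $P$ is within $2^{i+1}$ of $M_i$.

Put $\Gamma=\gamma+8$. Distinct points of $M_i$ are *neighbors* if they are within $\Gamma2^i$. We record all neighbor pairs.

**Step $i$ of the downward pass.** For $x\in X_i$, take the first point of $X_{i+1}$ on its chain of hints, which may be $x$ itself. The center of that point in $M_{i+1}$ is the *anchor* of $x$. It is within $4\cdot2^i$ of $x$. A chain is followed only when $x$ first enters some $X_i$, so all chains together cost $O(nD)$.

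If two points of $X_i$ are within $\Gamma2^i$, their anchors are within $(\Gamma+8)2^i\le\Gamma2^{i+1}$. So their anchors are equal or are neighbors. We store the members of $M_i$ at their anchors. By the packing bound, any point of $X_i$ can then find all members within $\Gamma2^i$ in $\kappa^{O(1)}$ time.

Call $V_i=X_i\setminus M_{i+1}$ the *waiting points*. Start with $M_i=M_{i+1}$, and repeat the following until every waiting point has a center in $M_i$.

1. Each waiting point within $2^i$ of a current member takes such a member as its center.
2. Each anchor selects one of its waiting points that still has no center, if there is one.
3. Add to $M_i$ a maximal $2^i$-separated subset of the selected points.

There is at most one selected point per anchor. So operation 3 is a maximal independent set computation in a graph of degree $\kappa^{O(1)}$, whose edges are found through the anchors. Whenever an anchor selects a point, a new member appears within $5\cdot2^i$ of that anchor. By packing, there are $\kappa^{O(1)}$ repetitions.

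Finally, compute the neighbor pairs of $M_i$. Only anchors that have a waiting point or a neighbor need to be inspected. If there are no such anchors, nothing changes until $X_i$ next grows. We skip to that step, using a sorted list of the values $w(x)$.

**Cost of the downward pass.** By Lemma 5, there are $O(n)$ pairs $(m,i)$ such that $m$ has a neighbor in $M_i$. It remains to count waiting points.

Let $Y_i=\{x:w(x)>8\cdot2^is(x)\}$, a subset of $X_i$. By Lemma 12, $Y_i$ is $8\cdot2^i$-separated. Every point is within $4\cdot2^i$ of $M_{i+1}$, so $|Y_i|\le|M_{i+1}|$. Therefore $|V_i|\le|X_i\setminus Y_i|$.

A point $x\neq x_0$ lies in $X_i\setminus Y_i$ only if
$$\frac{w(x)}{8s(x)}\le2^i<D\,w(x),$$
and $x_0$ never does. By (1),
$$\sum_i|V_i|\le\sum_x\big(1+\log_2(8Ds(x))\big)=O(n\log2D).$$
The pass thus costs $O(nD+n\log n)+\kappa^{O(1)}n\log(2D)\log^*n$.

**The upward pass.** For $x\in P$, define $a_i(x)\in M_i$ as follows. For small $i$, put $a_i(x)=x$. Let $a_{i+1}(x)$ be the anchor of $a_i(x)$ at step $i$. Then
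$$d(x,a_i(x))\le\sum_{j<i}4\cdot2^j=4\cdot2^i .$$

Process the steps in increasing order, starting low enough that $M_i=P$ has no neighbor pairs. At the start of step $i$, the current net is $N_\ell$, where $\ell$ is least with $\tau^\ell>2^{i-1}$. Each of its points $x$ is stored in a *bucket* owned by $a_i(x)$. By packing, each bucket has $\kappa^{O(1)}$ points.

While $\tau^\ell\le2^i$, which holds $O(1)$ times per step, do the following.

1. Find the links of level $\ell$. The owners of two linked points are within $(\gamma+8)2^i$, so they are equal or are neighbors.
2. Let $N_{\ell+1}$ be a maximal independent set in the graph of links of length at most $\tau^{\ell+1}$. Since $\gamma\ge\tau$, this is a maximal $\tau^{\ell+1}$-separated subset of $N_\ell$. If $\ell<\ell_0$, include $F$ first, which is possible because $F$ is independent.
3. Increment $\ell$.

At the end of the step, each point of $M_i\setminus M_{i+1}$ hands its bucket to its anchor, which is one of its neighbors.

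Call a bucket *busy* at step $i$ if its owner has a neighbor, or if it starts the step with at least two points. Only busy buckets need any work. There are $O(n)$ busy bucket–step pairs of the first kind, as before.

A bucket of the second kind contains two points of $N_\ell$ within $8\cdot2^i<16\tau^\ell$. Each $\ell$ is current for $O(1)$ steps, so Lemma 5 again gives $O(n)$ pairs. When no bucket is busy, skip to the next step that has a neighbor pair. The pass costs $\kappa^{O(1)}n\log^*n$.

**Totals.** We have $\log2D=O(\log\kappa+\log\log4n)$. For constant $c$,
$$\kappa^c\log\log(4n)\log^*n\le\kappa^{2c}+\big(\log\log(4n)\log^*n\big)^2=\kappa^{2c}+O(\log n).$$
Together with Proposition 7, this gives work $O(W(n,\kappa))$.

In every executed step, $2^i$ lies between a constant multiple of the minimum distance and $O(D\cdot\operatorname{diam}P)$. So there are $O(\log(2D\Phi))$ executed steps. Each has depth $(\kappa\log n)^{O(1)}$. ∎

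## 5. Removing the spread from the depth

We now prove Theorem 2. Recall that $c_p=1<c_c$.

### 5.1 A coarse spanning tree

At every cut of the pivot tree with two nonempty parts, choose in each part a point nearest to the pivot. Join these two points by an edge. These edges form a spanning tree $T$ of $P$.

Let $s_{\max}=\max_xs(x)$ and $\beta=(2s_{\max})^D$. By (1), $\log\beta=O(D\log n)$.

**Lemma 14.** Every edge on the path in $T$ between $x$ and $y$ has length at most $\beta\,d(x,y)$.

*Proof.* We prove the bound $(2s_{\max})^hd(x,y)$ for points in a node of height $h$, by induction on $h$. If both points lie in one child, apply the inductive hypothesis there.

Otherwise let $p$ be the pivot, and let $x',y'$ be the chosen points in the parts containing $x,y$. As in Lemma 12, both $d(p,x)$ and $d(p,y)$ are at most $s_{\max}d(x,y)$. The same bound then holds for $d(p,x')$ and $d(p,y')$. So each of $d(x,x')$, $d(x',y')$ and $d(y',y)$ is at most $2s_{\max}d(x,y)$. Apply the inductive hypothesis to $(x,x')$ and $(y',y)$. ∎

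### 5.2 Independent subproblems

Put $\eta=(c_c-1)/2$. Let $\Lambda=\tau^H$, where $H$ is the least positive integer with
$$\Lambda\ge n\beta\max\{\gamma,1/\eta\}.$$
For $j\in\mathbb Z$, let $T_j$ be the forest of edges of $T$ of length at most $\beta\Lambda^j$. The *leader* of a component is its point of least input index. Let $U_j$ be the set of leaders of $T_j$. Then:

- $U_{j+1}\subseteq U_j$;
- points in different components of $T_j$ are more than $\Lambda^j$ apart, by Lemma 14;
- components of $T_j$ have diameter at most $n\beta\Lambda^j\le\min\{1,\eta\}\Lambda^{j+1}$.

A *$j$-group* is the intersection of $U_{j-1}$ with a component of $T_{j+2}$. A group with at least two points has spread at most $\Lambda^4$. Different $j$-groups are more than $\Lambda^{j+2}$ apart.

Each $j$-group contains exactly one point of $U_{j+2}$. Each point lies in $U_{j-1}\setminus U_{j+2}$ for at most three values of $j$. Hence the nonsingleton groups, over all $j$, have total size at most $6n$.

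To list these groups, build the dendrogram of $T$ and label each node with its leader. This gives the edge length at which each point stops being a leader, and so its three values of $j$. Ancestor pointers at power-of-two distances find its leader in $T_{j+2}$ in $O(\log n)$ time. Sort by $j$ and leader, and add the leader to each group. All this takes $O(n\log n)$ work and polylogarithmic depth.

We now run two phases. In each phase all nonsingleton groups are processed in parallel. The point of a singleton group lies in $U_{j+2}$ and is kept in both phases without any work.

**Phase 1: the levels $jH$.** On each $j$-group $G$, apply Proposition 13 with scale factor $\tau'=1+1/\eta$. Rescale so that level 0 has radius $\Lambda^j$, and force $U_j\cap G$ into level 0. The level-0 net covers $G$ within distance $\Lambda^j\tau'/(\tau'-1)=(1+\eta)\Lambda^j$.

Let $F_j$ be the union of these nets over all $j$-groups. It is $\Lambda^j$-separated. Since $U_{j-1}$ covers $P$ within $\eta\Lambda^j$, the set $F_j$ covers $P$ within $(1+2\eta)\Lambda^j=c_c\Lambda^j$.

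Although they were computed independently, these sets are nested:
$$F_{j+1}\subseteq U_j\subseteq F_j .$$
These inclusions also determine each point's membership in all but at most one $F_j$. So one extra bit per point represents all the sets.

**Phase 2: the remaining levels.** On each $j$-group $G$, apply Proposition 13 to $F_j\cap G$, with scale factor $\tau$. Force $F_{j+1}\cap G$ into level $(j+1)H$. For $jH\le\ell<(j+1)H$, let $N_\ell$ be the union of the resulting level-$\ell$ nets over all $j$-groups.

Because $F_j$ is already $\tau^{jH}$-separated, maximality gives $N_{jH}=F_j$. The forced sets make the $N_\ell$ nested across block boundaries. Separation holds inside groups by construction, and between groups because they are far apart. Covering holds at levels $jH$ by Phase 1, and at other levels by maximality.

A link at a level $jH\le\ell<(j+1)H$ has length at most $\gamma\Lambda^{j+1}\le\Lambda^{j+2}$. So it lies inside a $j$-group and has been computed.

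The subproblems have total size $O(n)$, so their total work is $O(W(n,\kappa))$. The logarithm of each spread is $O(\log\Lambda)=O(D\log n)$. The depth is therefore $(\kappa\log n)^{O(1)}$. This proves Theorem 2. ∎

### 5.3 Proof of Corollary 4

A $(1/\varepsilon)$-WSPD is a family of pairs of subsets of $P$ with two properties. Each pair of distinct points is split across exactly one member of the family. In each member, the distance between the two sets is at least $1/\varepsilon$ times the larger diameter. We represent sets by tree nodes.

Apply Theorem 2 with $\tau=2$, $c_p=1$, $c_c=2$ and $c_r=8(1+1/\varepsilon)$. Since $c_r\ge8$, siblings are relatives, and so are the parents of relatives.

For every pair of distinct relatives, output each pair of their children, one from each, that are not relatives. A suppressed child is represented by the next retained node below it. There are $\kappa^{O(1)}n$ such pairs, and they can be listed in parallel.

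Two distinct points are split exactly once, at the highest level $\ell$ where their ancestors are not relatives. The two descendant sets have radius at most $4\cdot2^\ell$. Their distance exceeds $(c_r-8)2^\ell=8\cdot2^\ell/\varepsilon$. ∎

## 6. The lower bound

We prove Theorem 3.

**The instances.** Let $L=\lfloor\frac12\log_kn\rfloor\ge12$. Fix a level $\ell$ with $c_*\tau^\ell<4^{-L}$, and put $\delta=c_p\tau^\ell<4^{-L}$. Give each point $i\in\{1,\dots,n\}$ an independent uniform word $a_i\in[k]^L$. Writing $\operatorname{lcp}$ for the length of the longest common prefix, define for $i\ne j$
$$d(i,j)=\begin{cases}4^{-\operatorname{lcp}(a_i,a_j)}&\text{if }a_i\ne a_j,\\ \delta\,4^{-\min(i,j)}&\text{if }a_i=a_j.\end{cases}$$

This is an ultrametric whose distinct nonzero distances differ by a factor of at least 4. So an $(r/2)$-separated subset of a ball of radius $r$ is equilateral. Equilateral sets have at most $k$ points, and hence $\kappa\le k$.

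In any net-tree, the level-$\ell$ ancestor of a point has the same word as that point. Also, $N_\ell$ contains at most one point per word. A correct output therefore reveals which points have equal words.

**Queries involving one point.** Fix $j$, and let $Q_j$ count the queries involving $j$. The probability that some word is missing among the other $n-1$ points is at most $\sqrt n\,e^{-(n-1)/\sqrt n}<0.01$.

Condition on the algorithm's random bits and on the other words, and suppose that no word is missing. A correct output then determines $a_j$. The whole run is determined by the answers to the queries involving $j$. Each such answer is equivalent to a value $\operatorname{lcp}(a_i,a_j)$.

These answers are in turn determined by their running maxima. To see this, let $\mu$ be the maximum so far, initially 0. The first $\mu$ letters of $a_j$ are then known. If the next queried word disagrees with them, the answer is already known. Otherwise the answer is at least $\mu$, and so equals the new maximum.

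Put $m=\lfloor kL/10\rfloor$. For a run with $Q_j\le m$, pad the sequence of maxima to length $m$ by repeating the current maximum. There are $\binom{m+L}{L}$ nondecreasing sequences of length $m$ in $\{0,\dots,L\}$. So at most this many values of $a_j$ give a correct output with $Q_j\le m$.

Take $x=3/(2k)\le3/4$. We have $\binom{m+L}{L}x^L(1-x)^m\le1$ and $1-x\ge e^{-2x}$. Hence
$$k^{-L}\binom{m+L}{L}\le(2/3)^Le^{3m/k}\le\big(\tfrac23e^{0.3}\big)^L<0.9^{12}<0.29 .$$
Removing the conditioning gives
$$\Pr[Q_j>m]\ge\tfrac23-0.29-0.01>\tfrac13 .$$
Therefore $\mathbb E\,Q_j\ge kL/30$.

Each query involves two points, and $L\ge\frac6{13}\log_kn$. The expected total number of queries is thus at least
$$\frac{knL}{60}\ge\frac{kn\log_kn}{130}.$$
Some instance attains at least this average.

**The ambient space.** Suppose $k=q^2$, where $q=\rho-1\ge2$. Let $E_L$ be $\{1,\dots,n\}$ with distances $\delta4^{-\min(i,j)}$. Its doubling constant is 2.

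For $h=L-1,\dots,0$, form $E_h$ from $k$ copies of $E_{h+1}$, arranged in $q$ families of $q$ copies. Add one *hub* per family. The distance from a hub to each point in its family's copies is $4^{-h}/2$. All other distances that are not inside a copy equal $4^{-h}$.

This is a metric. A triangle with two points in one copy and the third outside has two equal sides and a shorter third side. A triangle with no two points in one copy has all sides in $[4^{-h}/2,\,4^{-h}]$. Every instance above embeds isometrically in $E_0$, by sending point $i$ to element $i$ of the copy of $E_L$ addressed by $a_i$.

Consider a ball of radius $r$ in $E_h$.

- If $r\ge4^{-h}$, the $q$ balls of radius $r/2$ around the hubs cover it.
- If $4^{-h}/2\le r<4^{-h}$, it meets at most one hub and $q$ copies. Each copy has diameter at most $4^{-h}/4\le r/2$, so $q+1$ balls suffice.
- If $r<4^{-h}/2$, it is a single hub or lies inside one copy, where induction applies.

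So $E_0$ has doubling constant at most $q+1=\rho$. ∎
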